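\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Explicit contours for skew plane partitions]
{Explicit contours for random skew plane partitions with an arbitrary back wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mkrtchyan showed that the local correlations of volume-weighted skew plane
partitions converge in the bulk to those of the incomplete beta kernel, and
that their limit is determined by the limiting back wall. This note gives a
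short proof, starting from the Okounkov--Reshetikhin formula for the kernel.
One partial fraction expansion counts the critical points and also shows that
the contours of integration can be taken to be explicit curves, which depend on
the wall only through the saddle point. The same argument covers the bulk, the
frozen regions and the frozen boundary, for every Lipschitz limiting wall.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

\subsubsection{Skew plane partitions}
Remove a Young diagram $\lambda$ from a corner of a rectangle, and fill the
remaining cells with nonnegative integers that decrease weakly along rows and
columns. The result is a skew plane partition $\pi$. We give it probability
proportional to $q^{|\pi|}$, where $0<q<1$ and $|\pi|$ is the sum of the entries.

Number the diagonals of the rectangle by integers $t_-\le t\le t_+$, the two
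extreme ones being empty. The boundary of $\lambda$, continued along the sides
of the rectangle, is the graph of a function $b(t)$ with steps $\pm1$, the
\emph{back wall}. We label a step by its midpoint $m\in\ZZ+\frac12$, and write
$D^-$ for the set of ascending steps and $D^+$ for the set of descending steps.

The entries on the diagonal $t$ form a partition $\pi(t)$, which we pad with
zeros. In the associated lozenge tiling, with the floor continued in front of
the box, the horizontal lozenges occupy the points
\[
\bigl(t,\ \tfrac12b(t)+\pi_i(t)-i\bigr),\qquad i\ge1 .
\]
A \emph{site} is a point $(t,h)$ with $t\in\ZZ$ and $h-\frac12b(t)\in\ZZ$. For a
finite set $U$ of sites, the correlation function $\rho(U)$ is the probability
that all of them are occupied. The following formula is the only result about
the model that we use.

\begin{theorem}[{\cite[Theorem 2, part 3]{OR2}}]\label{thm:OR}
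Let
\[
\Phi(z,t)=\prod_{m\in D^-,\,m<t}(1-q^{-m}z^{-1})
\prod_{m\in D^+,\,m>t}(1-q^{m}z)^{-1}.
\]
Then $\rho(U)=\det[K(u,v)]_{u,v\in U}$, where, with $n_j=h_j-\frac12b(t_j)$,
\begin{equation}\label{eq:OR}
K((t_1,h_1),(t_2,h_2))=\frac1{(2\pi\ii)^2}\oint\!\oint
\frac{\Phi(z,t_1)}{\Phi(w,t_2)}\,\frac{z^{-n_1-1}w^{n_2}}{z-w}\,dz\,dw .
\end{equation}
The contours are the positively oriented circles $|z|=q^{-t_1-1/4}$ and
$|w|=q^{-t_2}$.
\end{theorem}

\subsubsection{The scaling limit; earlier work}
Let $r_k\downarrow0$ and $q_k=e^{-r_k}$. Consider walls $b_k$ on
$[t_-^k,t_+^k]$ such that
\begin{equation}\label{eq:scaling}
r_kt^k_\pm\to\tau_\pm,\qquad r_kb_k(u/r_k)\to V(u)\quad\text{uniformly in }u,
\end{equation}
all functions being extended by constants outside their domains. The limit $V$
may be any $1$-Lipschitz function on the finite interval $[\tau_-,\tau_+]$.

Okounkov and Reshetikhin found the local limit for empty $\lambda$ \cite{OR1}
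and for walls with boundedly many corners \cite{OR2}. Boutillier, Mkrtchyan,
Reshetikhin and Tingley treated piecewise periodic walls \cite{BMRT}, and
Mkrtchyan treated all sequences with a piecewise linear limit \cite{M}.

The proof in \cite{M} first counts the critical points of an action $S$ at large
heights, using a geometric lemma on angles. It carries the count to other
heights by following the frozen boundary, which has to be analyzed for this
purpose. It then takes its contours from the proof of \cite[Theorem 4.1]{BMRT}.
For special walls the count can be done by locating the real roots of a
polynomial \cite{OR2,M2}. Such a count, here and in related models \cite{P,GP},
still leaves the task of finding out where the steepest descent curves go. Later
work includes global fluctuations, obtained by difference operators \cite{Ahn},
and an approximation of the kernel of uniform tilings of polygons that is valid
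in all phases, with a separate local form in each regime \cite{H}.

\subsection{Main results}
Fix $\tau\in(\tau_-,\tau_+)$ and $\chi\in\RR$. The front edge of the box lies at
the height
\[
\chi_0(\tau)=\tfrac12\max\bigl\{V(\tau_-)-(\tau-\tau_-),\ V(\tau_+)-(\tau_+-\tau)\bigr\}.
\]
On the upper half-plane $\HH$ define
\begin{multline*}
S(z)=\int_{\tau_-}^{\tau}\frac{1+V'(u)}2\ln(1-e^{u-\tau}z^{-1})\,du\\
-\int_{\tau}^{\tau_+}\frac{1-V'(u)}2\ln(1-e^{\tau-u}z)\,du
-\bigl(\chi-\tfrac12V(\tau)\bigr)\ln z .
\end{multline*}
Up to a constant, this is the function $S_{\tau,\chi}(e^\tau z)$ of \cite{M}.

For two sites put $\Delta t=t_1-t_2$, $\Delta h=h_1-h_2$ and
$\ell=\Delta h+\frac12\Delta t\in\ZZ$. For $\zeta\in(\HH\cup\RR)\setminus\{0\}$
the \emph{incomplete beta kernel} is
\[
B_\zeta(\Delta t,\Delta h)=\frac1{2\pi\ii}\int_{\bar\zeta}^{\zeta}
(1-z)^{\Delta t}z^{-\ell-1}\,dz .
\]
The path is an arc of the circle $|z|=|\zeta|$. Along it the argument runs from
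$-\arg\zeta$ up to $\arg\zeta$ if $\Delta t\ge0$, and from $2\pi-\arg\zeta$ down
to $\arg\zeta$ if $\Delta t<0$. The integral is undefined only when $\zeta=1$
and $\Delta t<0$. Finally, we conjugate the kernel \eqref{eq:OR}, which does not
change $\rho$:
\[
\widehat K=\frac{g(t_2)}{g(t_1)}\,K,\qquad g(t)=\prod_{m\in D^-,\,m<t}(-q^{-m}).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:scaling} and $\chi\ne\chi_0(\tau)$. There is a point
$\zeta\in(\HH\cup\RR)\setminus\{0\}$, depending only on $V$, $\tau$ and $\chi$,
with the following properties.
\begin{enumerate}
\item $S$ has no critical point in $\HH\setminus\{\zeta\}$. If $\zeta\in\HH$,
then $\zeta$ is a simple critical point. If $V$ is linear near $\tau$, then
$\zeta\neq1$.
\item Let $(t_j^k,h_j^k)$, $j=1,2$, be sites with
$r_k(t^k_j,h^k_j)\to(\tau,\chi)$ and with $\Delta t,\Delta h$ independent of
$k$. Unless $\zeta=1$ and $\Delta t<0$,
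\[
\lim_{k\to\infty}\widehat K_k\bigl((t^k_1,h^k_1),(t^k_2,h^k_2)\bigr)
=e^{-\tau\ell}B_\zeta(\Delta t,\Delta h).
\]
\item Let $U_k$ be sets of sites that are translates of a fixed finite set
$U\neq\emptyset$, with $r_kU_k\to\{(\tau,\chi)\}$. Then $\rho_k(U_k)$ converges.
The limit is $\det[B_\zeta(u-v)]_{u,v\in U}$ if $\zeta\in\HH$, it is $1$ if
$\zeta<0$, and it is $0$ if $\zeta>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:indep}
Two sequences of walls with the same limit $V$ give the same limits of the
kernels $\widehat K_k$ in part \textup{(2)} and of the correlation functions in
part \textup{(3)}.
\end{corollary}

For piecewise linear $V$, and $\tau$ not a corner, these statements contain
Theorems 3.1 and 1.2 of \cite{M}. The integral in that Theorem 3.1 becomes
$e^{-\tau\ell}B_\zeta$ on substituting $z\mapsto e^\tau z$, once a misprinted
extra factor $1/z$ is deleted.

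Two provisos are needed in any version of the result. First, the kernels must be
conjugated, as they are in the proof in \cite{M}: for $\Delta t=1$ the ratio
$g(t_1)/g(t_2)$ is $1$ or $-q^{-m}$ according to the direction of a single step.
Second, the front edge must be excluded. For example, if the wall descends on all
of $[t_-,t]$, then $\pi(t)$ is empty, so at the front edge surely occupied sites
are adjacent to surely empty ones.

The other topics of \cite{M}, namely the geometry of the frozen boundary and the
Airy, Pearcey and bead limits, are not used or discussed here.

\subsection{Outline of the paper}
The main factor $F_k$ of the integrand is a rational function with zeros in
$(0,1)$ and poles outside $(0,1)$. Section \ref{sec:crit} turns this fact into
a factorization
\[
z(z-1)\frac{F_k'(z)}{F_k(z)}+\ii=(z-\zeta_k)(z-\bar\zeta_k)H_k(z),
\qquad \im H_k>0\text{ on }\HH .
\]
The added $\ii$ is negligible in the limit, but it makes $\zeta_k$ non-real in
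every phase, so only one configuration of contours ever occurs. Section
\ref{sec:contours} takes as contours the curves on which
$(z-\zeta_k)(z-\bar\zeta_k)\,dz/(z(z-1))$ is imaginary. Their equation separates
in the coordinates $|z|$ and $|z-1|$, and $\im H_k>0$ is exactly the inequality
needed along them. Section \ref{sec:kernel} computes a residue and proves
Theorem \ref{thm:main}. No asymptotics of $\Phi$ near the real axis are needed.

\subsection{Sources of the method}
Crossing the two contours and reading off the limit from the residue is the
method of \cite{OR1,OR2}. The factorization is a rational case of the
Berkson--Porta formula for generators of holomorphic semigroups \cite{BP},
although we prove it directly. Describing a point like $\zeta_k$ as a fixed point
of a self-map of $\HH$ is familiar from free probability \cite{Bi}. Contours
adapted to the finite system are used, for instance, by Metcalfe \cite{Me}. We
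have not seen the contours of Section \ref{sec:contours}, or this uniform
treatment of the phases, elsewhere.

\section{Critical points of the action}\label{sec:crit}

From now on $k$ is large and is often omitted from the notation. The letters
$c,C$ denote positive constants independent of $k$, and $y=\im z$.

\subsection{The functions $F_k$, $G_k$ and $G$}
Let $(t,h)=(t_2^k,h_2^k)$ and $n=h-\frac12b(t)$. Let $\cP$ be the set of numbers
$q^{t-m}$, where $m$ runs over the ascending steps to the left of $t$ and the
descending steps to the right of $t$. The former give $N_-$ points in $(0,1)$,
and the latter give $N_+$ points in $(1,\infty)$. Put
\[
F_k(z)=\Phi(q^{-t}z,t)\,z^{-n}
=z^{-n}\prod_{p\in\cP,\,p<1}(1-p/z)\prod_{p\in\cP,\,p>1}(1-z/p)^{-1}.
\]
This function has order $z^{-M_0}$ at $0$ and $z^{-M_\infty}$ at $\infty$, where
$M_0=n+N_-$ and $M_\infty=n+N_+$. Logarithmic differentiation gives
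\begin{equation}\label{eq:Gk}
G_k(z):=z(z-1)\frac{F_k'(z)}{F_k(z)}
=M_0-M_\infty z+z\sum_{p\in\cP}\frac{|p-1|}{p-z}.
\end{equation}

Between integers $t'<t''$ there are $\frac12(t''-t'+b(t'')-b(t'))$ ascending
steps. So \eqref{eq:scaling} says that the measures $r\sum_{p\in\cP}\delta_p$,
which are supported in a fixed compact subset of $(0,\infty)$, converge weakly.
Their limit $\nu$ is the image under $u\mapsto e^{u-\tau}$ of the measure with
density $\frac12(1+V')$ on $(\tau_-,\tau)$ and $\frac12(1-V')$ on
$(\tau,\tau_+)$. The same count gives
\begin{align*}
rM_0&\to\mu_0:=\chi+\tfrac12(\tau-\tau_--V(\tau_-)),\\
rM_\infty&\to\mu_\infty:=\chi+\tfrac12(\tau_+-\tau-V(\tau_+)).
\end{align*}
Note that $\min(\mu_0,\mu_\infty)=\chi-\chi_0(\tau)$. Locally uniformly on $\HH$
we obtain
\begin{equation}\label{eq:G}
rG_k(z)\to G(z):=\mu_0-\mu_\infty z+z\int\frac{|p-1|}{p-z}\,\nu(dp)
=z(z-1)S'(z).
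\end{equation}

We assume $\chi>\chi_0(\tau)$, that is $\mu_0,\mu_\infty>0$, until Section
\ref{sec:below}, where the opposite case is settled directly.

\subsection{A factorization}
Write $P_\xi(z)=(z-\xi)(z-\bar\xi)$.

\begin{lemma}\label{lem:factor}
There is $\zeta_k\in\HH$ such that $G_k+\ii=P_{\zeta_k}H_k$, where
\begin{equation}\label{eq:H}
H_k(z)=\sum_{p\in\cP}\frac{c_p}{p-z}+\frac{c_*}{\bar\zeta_k-z},\qquad
c_p=\frac{p\,|p-1|}{|p-\zeta_k|^2},\quad c_*=\frac1{\im\zeta_k},
\end{equation}
and $c_*+\sum_pc_p=M_\infty$. Moreover, $c\le|\zeta_k|\le C$ and
\begin{equation}\label{eq:ImH}
\im H_k(z)\ge\frac{c\,M_\infty\,y}{(1+|z|)^2}\qquad(z\in\HH).
\end{equation}
\end{lemma}

\begin{proof}
The zeros of $G_k+\ii$ are the fixed points of
\[
z\mapsto\frac1{M_\infty}\Bigl(M_0+\ii+\sum_p|p-1|\,\frac z{p-z}\Bigr).
\]
Since $z/(p-z)=p/(p-z)-1$, this map sends the half-plane $y\ge1/M_\infty$ into a
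bounded part of itself. Brouwer's theorem gives a fixed point $\zeta_k$.

The rational function $H_k=(G_k+\ii)/P_{\zeta_k}$ is regular at $\zeta_k$ and
vanishes at $\infty$. Its remaining poles are simple. As
$G_k(\bar\zeta_k)+\ii=2\ii$, its partial fraction expansion is \eqref{eq:H}. The
coefficients add up to $M_\infty$ because $H_k\sim-M_\infty/z$ at $\infty$.

Uniformly in $k$, we have $rG_k(z)=rM_0+O(|z|)$ near $0$ and
$rG_k(z)=-rM_\infty z+O(1)$ near $\infty$. Since $\mu_0,\mu_\infty>0$ and
$rG_k(\zeta_k)=-\ii r\to0$, it follows that $c\le|\zeta_k|\le C$. Finally, each
pole $a$ in \eqref{eq:H} has $|a|\le C$ and $\im a\le0$, so
$\im\frac1{a-z}\ge y/(C+|z|)^2$. This gives \eqref{eq:ImH}.
\end{proof}

\subsection{The number of non-real critical points}

\begin{proposition}\label{prop:zeta}
The points $\zeta_k$ converge to a point $\zeta\ne0$ that depends only on $V$,
$\tau$ and $\chi$ and has property \textup{(1)} of Theorem \ref{thm:main}.
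\end{proposition}

\begin{proof}
Let $\zeta$ be a limit point of $(\zeta_k)$. It is nonzero by Lemma
\ref{lem:factor}, and \eqref{eq:G} and \eqref{eq:ImH} give
\begin{equation}\label{eq:char}
\im\frac{G(z)}{P_\zeta(z)}\ge\frac{c\,y}{(1+|z|)^2}>0
\qquad(z\in\HH\setminus\{\zeta\}).
\end{equation}
Suppose that two different points $\zeta,\zeta'\in\HH\cup\RR$ both make this
imaginary part positive. The real quadratic $P_\zeta+P_{\zeta'}$ is positive on
$\RR$, so it has a root $z_0\in\HH$, and $z_0\ne\zeta,\zeta'$. At $z_0$ we have
$G/P_\zeta=-G/P_{\zeta'}$, a contradiction. Thus $G$ determines $\zeta$, and the
whole sequence converges.

By \eqref{eq:char}, $G$ has no zero in $\HH\setminus\{\zeta\}$. If
$\zeta\in\HH$, then $G(\zeta)=\lim rG_k(\zeta_k)=0$. The inequality
\eqref{eq:char} then extends to $z=\zeta$ by continuity, so this zero is simple.

If $\zeta=1$, we let $k\to\infty$ in $r\sum_pc_p\le rM_\infty$, after cutting
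off a neighborhood of $1$, and obtain $\int p\,|p-1|^{-1}\nu(dp)\le\mu_\infty$.
But if $V$ is linear near $\tau$, the density of $\nu$ is bounded below on at
least one side of $1$, and this integral diverges.
\end{proof}

\section{The contours of integration}\label{sec:contours}

\subsection{Construction}
Put $P=P_{\zeta_k}$, $a_0=|\zeta_k|$, $a_1=|\zeta_k-1|$, and
\[
\alpha=|z|^2-a_0^2,\qquad\beta=|z-1|^2-a_1^2 .
\]
Since $\alpha-\beta=z+\bar z-\zeta_k-\bar\zeta_k$, we have the identity
\begin{equation}\label{eq:P}
P(z)=\alpha\,(z-1)-\beta z .
\end{equation}

For $a>0$ the function $\varphi(v,a)=v^2-a^2-2a^2\ln(v/a)$ decreases from
$\infty$ to $0$ for $v\in(0,a]$, and then increases to $\infty$. Applying
$\ln u\le u-1$ to $u=v/a$ and to $u=a^2/v^2$ gives
\begin{equation}\label{eq:phi}
(v-a)^2\le\varphi(v,a)\le(v^2-a^2)^2/v^2 .
\end{equation}
Our contours lie on the curve
\begin{equation}\label{eq:level}
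\varphi(|z|,a_0)=\varphi(|z-1|,a_1).
\end{equation}

Use $(v_0,v_1)=(|z|,|z-1|)$ as coordinates. They identify $\HH\cup\RR$ with the
half-strip $v_0+v_1\ge1$, $|v_0-v_1|\le1$, whose boundary corresponds to $\RR$.
In the quadrant $v_0,v_1>0$, the solutions of \eqref{eq:level} form four arcs
issuing from $(a_0,a_1)$, one for each choice of the signs of $(\alpha,\beta)$.
Each arc is smooth away from its starting point, and along it each coordinate
moves strictly monotonically towards $0$ or $\infty$. Follow each arc until it
first meets the boundary of the half-strip, if it ever does. This gives four
\emph{arms} $A_{++},A_{--},A_{+-},A_{-+}$ in $\HH\cup\RR$, indexed by the signs.
They start at $\zeta_k$ and are otherwise disjoint. We traverse them away from
$\zeta_k$.

Differentiating \eqref{eq:level} gives $\alpha\,d\ln|z|=\beta\,d\ln|z-1|$. By
\eqref{eq:P}, this means that along an arm
\begin{equation}\label{eq:ds}
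\frac{P(z)\,dz}{z(z-1)}=\alpha\frac{dz}z-\beta\frac{dz}{z-1}=\ii\,ds
\end{equation}
with $ds$ real. Take real parts in $dz/z=\ii(z-1)\,ds/P$. Since
$\im\bigl((z-1)\bar P\bigr)=-\beta y$ by \eqref{eq:P}, we get
\begin{equation}\label{eq:yds}
y\,ds=\frac{|P|^2}{\beta}\,d\ln|z| .
\end{equation}
In particular, \emph{$ds$ has the sign of $\alpha\beta$}.

\begin{lemma}\label{lem:arms}
The arm $A_{++}$ goes to infinity within $\HH$. The arms $A_{--}$, $A_{+-}$ and
$A_{-+}$ end in $(0,1)$, $(1,\infty)$ and $(-\infty,0)$ respectively.
\end{lemma}

\begin{proof}
The last three arcs tend to $(0,0)$, $(\infty,0)$ and $(0,\infty)$, so they
leave the half-strip. Suppose that an arm ends at $x\in\RR$. Then $x\neq0,1$ and
$P(x)>0$. By \eqref{eq:ds}, $dy=\re\bigl(z(z-1)/P\bigr)\,ds$, which near $x$ has
the sign of $\alpha\beta\,x(x-1)$. As the arm descends to the axis, this sign is
negative. So $x\in(0,1)$ if $\alpha\beta>0$, and $x\notin[0,1]$ if
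$\alpha\beta<0$. The inequality $\alpha(x-1)-\beta x=P(x)>0$ now rules out
$x\in(0,1)$ for $A_{++}$, $x<0$ for $A_{+-}$, and $x>1$ for $A_{-+}$.
\end{proof}

Let $\Gamma_1$ be the union of $A_{++}$, $A_{--}$ and their complex conjugates.
It is a simple curve from $\infty$ to $\infty$ that meets $\RR$ at a single point
$x_0\in(0,1)$. We orient it upwards. The domain $\Omega$ to its left satisfies
$\Omega\cap\RR=(-\infty,x_0)$.

Let $\Gamma_2$ be the union of $A_{+-}$, $A_{-+}$ and their conjugates. It is a
Jordan curve around $[0,1]$, and we orient it positively. The two contours meet
only at $\zeta_k$ and $\bar\zeta_k$. Hence $\Gamma_2\cap\Omega$ is the arc from
$\zeta_k$ to $\bar\zeta_k$ that crosses the negative axis.

\subsection{The size of $F_k$ on the contours}
Put
\[
\delta(z)=\bigl||z|-a_0\bigr|,\qquad
\omega(\delta)=\int_0^\delta\frac{u^4\,du}{(1+u)^5}.
\]

\begin{proposition}\label{prop:decay}
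For $z\in\Gamma_1$ and $w\in\Gamma_2$,
\[
|F_k(z)/F_k(w)|\le e^{2\pi}\exp\bigl(-cM_\infty\,\omega(\delta(z))\bigr).
\]
\end{proposition}

\begin{proof}
By symmetry and continuity we may work in $\HH$. Let
$\theta=\arg(1-1/z)\in(0,\pi)$. Lemma \ref{lem:factor} and \eqref{eq:ds} give,
along an arm,
\[
d\ln F_k=\frac{PH_k-\ii}{z(z-1)}\,dz=\ii H_k\,ds-\ii\,d\ln(1-1/z).
\]
Taking real parts,
\[
d\bigl(\ln|F_k|-\theta\bigr)=-\im H_k\,ds .
\]
So $\ln|F_k|-\theta$ increases on the arms of $\Gamma_2$, where $ds<0$, and
decreases on the arms of $\Gamma_1$, where $ds>0$. On the latter,
\eqref{eq:ImH} and \eqref{eq:yds} give
\[
\im H_k\,ds\ge\frac{cM_\infty}{(1+|z|)^2}\,\frac{|P|^2}{|\beta|}\,
\frac{d\delta}{|z|}\ge cM_\infty\frac{\delta^4\,d\delta}{(1+\delta)^5},
\]
because $|P|\ge\delta^2$, $|z|\le C(1+\delta)$ and $|\beta|\le C(1+\delta)^2$.
Integrate from $\zeta_k$ to $z$ and from $\zeta_k$ to $w$.
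\end{proof}

\subsection{Length and separation}
The next lemma controls the factor $1/(z-w)$, even when $\zeta_k$ approaches
the real axis.

\begin{lemma}\label{lem:geom}\leavevmode
\begin{enumerate}
\item[(a)] The part of $\Gamma_1\cup\Gamma_2$ in any disc of radius
$\varepsilon$ has length at most $20\varepsilon$.
\item[(b)] If $z\in\Gamma_1$ and $w\in\Gamma_2$, then $|z-w|\ge\delta(z)/3$.
\item[(c)] The part of $\Gamma_1$ where $\delta\le\varepsilon$ has length at
most $C(\sqrt\varepsilon+\varepsilon)$.
\item[(d)] On $\Gamma_2$ we have $|w|\le C$. On $\Gamma_1$ we have $|z|\ge c$,
and also $|z-1|\ge c$ if $\zeta\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference of the two sides of \eqref{eq:level} is
$2\re z-a_0^2\ln|z|^2+a_1^2\ln|z-1|^2$ plus a constant. Along all but finitely
many horizontal and vertical lines, its derivative is a nonzero rational
function whose numerator has degree at most $4$. By Rolle's theorem, each such
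line meets the contours at most five times. So inside the disc each Cartesian
coordinate has total variation at most $5\cdot2\varepsilon$ along the contours.

(b) Put $\delta'=\bigl||z-1|-a_1\bigr|$. We claim that \eqref{eq:level} implies
\begin{equation}\label{eq:compare}
\delta\le3\delta'\quad\text{and}\quad\delta'\le3\delta .
\end{equation}
If $|z-1|\ge a_1/2$, then \eqref{eq:phi} gives
$\delta\le\delta'(1+a_1/|z-1|)\le3\delta'$. Otherwise
$\delta\le|z-\zeta_k|\le\frac32a_1\le3\delta'$. Exchanging the roles of $0$ and
$1$ gives the second inequality.

Now $\alpha\beta\ge0$ at $z$ and $\alpha\beta\le0$ at $w$, and on the contours
$\alpha$ and $\beta$ vanish together. Therefore either $a_0$ lies between $|z|$
and $|w|$, or $a_1$ lies between $|z-1|$ and $|w-1|$. Thus
$|z-w|\ge\min(\delta(z),\delta'(z))\ge\delta(z)/3$.

(c) For $\varepsilon\ge1$ this follows from (a). If $\delta\le\varepsilon\le1$,
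then $|\alpha|,|\beta|\le C\varepsilon$ by \eqref{eq:compare}, so
$|P(z)|\le C\varepsilon$ by \eqref{eq:P}. Hence $z$ is within
$C\sqrt\varepsilon$ of $\zeta_k$ or $\bar\zeta_k$, and (a) applies again.

(d) On $\Gamma_2$ either $|w|\le a_0$ or $|w-1|\le a_1$. On $A_{++}$ we have
$|z|\ge a_0$ and $|z-1|\ge a_1$. On $A_{--}$ both distances are bounded and one
of them is at least $\frac12$, so by \eqref{eq:phi} the two sides of
\eqref{eq:level} are bounded. It remains to note that $\varphi(v,a)\to\infty$ as
$v\to0$, uniformly for $a\in[c,C]$.
\end{proof}

\section{Asymptotics of the correlation kernel}\label{sec:kernel}

\subsection{Rewriting the kernel}
Whichever way the step $m=t+\frac12$ goes, replacing $t$ by $t+1$ multiplies
$\Phi(z,t)z^{b(t)/2}/g(t)$ by $z^{-1/2}(1-q^mz)$. Use this in \eqref{eq:OR}, and
rescale both variables by $q^{-t_2}$. The result is
\begin{equation}\label{eq:K}
q^{-t_2\ell}\widehat K_k=\frac1{(2\pi\ii)^2}\oint_{|w|=1}
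\oint_{|z|=q^{-\Delta t-1/4}}\frac{F_k(z)R_k(z)}{F_k(w)}\,\frac{dz\,dw}{z-w},
\end{equation}
where
\[
R_k(z)=z^{-\ell-1}\prod_m(1-q^{m-t_2}z)^{\operatorname{sgn}\Delta t}
\]
and $m$ runs over the $|\Delta t|$ steps between $t_1$ and $t_2$. Apart from
$0$, the function $R_k$ has finite poles only if $\Delta t<0$, and these are
real and within $O(r)$ of $1$. Away from the poles,
$R_k(z)\to(1-z)^{\Delta t}z^{-\ell-1}$ locally uniformly. Also
$q^{t_2\ell}\to e^{-\tau\ell}$.

Inside the $z$-circle, $F_kR_k$ has no pole except possibly $0$. Shrink this
circle to a very small one, $|z|=\varepsilon_k$. It crosses the $w$-circle
exactly when $\Delta t\ge0$, so
\begin{equation}\label{eq:split}
q^{-t_2\ell}\widehat K_k=I_k+\frac{\mathbf 1_{\Delta t\ge0}}{2\pi\ii}
\oint_{|w|=1}R_k(w)\,dw ,
\end{equation}
where $I_k$ is the right side of \eqref{eq:K} with $z$ on the small circle. So
far we have not used the assumption $\chi>\chi_0(\tau)$.

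\subsection{Points above the front edge}
Let $\zeta$ be as in Proposition \ref{prop:zeta}, and assume that $\zeta\ne1$ or
$\Delta t\ge0$. By Lemma \ref{lem:geom}(d), the only pole of $F_kR_k$ in
$\Omega\cup\Gamma_1$ is $0$, and $|R_k|\le C(1+\delta)^C$ on $\Gamma_1$.

The poles of $1/F_k$ lie in $(0,1)$, so in $I_k$ we may move the $w$-contour to
$\Gamma_2$. Next, for fixed $w$, we expand the $z$-contour to $\Gamma_1$. There
is no contribution from infinity, since $F_kR_k=O(|z|^{C-M_\infty})$ there. The
pole $z=w$ is crossed exactly when $w\in\Omega$. Thus
\begin{equation}\label{eq:res}
I_k=E_k-\frac1{2\pi\ii}\int_{\Gamma_2\cap\Omega}R_k(w)\,dw,
\end{equation}
where
\[
E_k=\frac1{(2\pi\ii)^2}\int_{\Gamma_2}\int_{\Gamma_1}
\frac{F_k(z)R_k(z)}{F_k(w)}\,\frac{dz\,dw}{z-w}.
\]

\begin{lemma}\label{lem:error}
The integral $E_k$ converges absolutely, and $E_k\to0$.
\end{lemma}

\begin{proof}
Let $j\in\ZZ$, and let $z\in\Gamma_1$ satisfy $2^{j-1}<\delta(z)\le2^j$. By
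Lemma \ref{lem:geom}(a), each annulus $2^{i-1}<|z-w|\le2^i$ contributes at most
$40$ to $\int_{\Gamma_2}|dw|/|z-w|$. By (b), the annuli with $i<j-2$ contribute
nothing. By (a) and (d), the region $|z-w|>1$ contributes at most $C$. Hence
this integral is at most $C(1+|j|)$. Combining this with Lemma
\ref{lem:geom}(c) and Proposition \ref{prop:decay}, we bound the integral of the
absolute value in $E_k$ by
\[
C\sum_{j\in\ZZ}(1+|j|)\,2^{j/2}(1+2^j)^C
\exp\bigl(-cM_\infty\,\omega(2^{j-1})\bigr).
\]
Since $\omega(\delta)\sim\ln\delta$ as $\delta\to\infty$, the series converges
once $M_\infty$ is large enough. Each term decreases to $0$ as
$M_\infty\to\infty$, so the sum tends to $0$ by dominated convergence.
\end{proof}

The function $R_k$ is holomorphic off $[0,\infty)$. So the last term of
\eqref{eq:res}, with its sign, is $\frac1{2\pi\ii}\int R_k$ along the arc of
$|w|=|\zeta_k|$ that runs from $\bar\zeta_k$ to $\zeta_k$ through the negative
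axis. When $\Delta t\ge0$, adding the full circle in \eqref{eq:split} turns this
into the arc through the positive axis. In both cases
\[
q^{-t_2\ell}\widehat K_k=\frac1{2\pi\ii}\int_{\bar\zeta_k}^{\zeta_k}R_k(w)\,dw+o(1),
\]
with the path used to define $B_{\zeta_k}$. These paths stay away from $0$, and
also from $1$ if $\Delta t<0$. Since $\zeta_k\to\zeta$, the right side tends to
$B_\zeta(\Delta t,\Delta h)$. This proves part (2) of Theorem \ref{thm:main} for
$\chi>\chi_0(\tau)$.

\subsection{Points below the front edge}\label{sec:below}
If $\chi<\chi_0(\tau)$, put $\zeta=-1$. There are two possibilities.

If $\mu_0<0$, then $\im(G(z)/z)>0$ on $\HH$ by \eqref{eq:G}. Also
$M_0\to-\infty$, so $F_kR_k$ is holomorphic at $0$, and the $z$-integral in
$I_k$ vanishes.

If $\mu_\infty<0$, then $\im G(z)>0$ on $\HH$. Also $M_\infty\to-\infty$, so
$1/F_k$ is holomorphic in $|w|\ge1$ and vanishes at $\infty$, and the
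$w$-integral in $I_k$ vanishes.

In either case $S$ has no critical point in $\HH$, and the right side of
\eqref{eq:split} tends to $B_{-1}(\Delta t,\Delta h)$. Parts (1) and (2) of
Theorem \ref{thm:main} are now proved in all cases.

\subsection{Correlation functions}
The factors $g(t_2)/g(t_1)$ and $e^{-\tau\ell}$ are conjugations, so they cancel
in the determinant of Theorem \ref{thm:OR}. For $\zeta\in\HH$, part (3) therefore
follows from part (2). For every $\zeta$, part (2) with $\Delta t=\Delta h=0$
shows that each site of $U_k$ is occupied with limiting probability
\[
B_\zeta(0,0)=\frac{\arg\zeta}\pi .
\]
For $\zeta<0$ this is $1$, so $\rho_k(U_k)\to1$. For $\zeta>0$ it is $0$, so
$\rho_k(U_k)\to0$. This completes the proof of Theorem \ref{thm:main}. Corollary
\ref{cor:indep} follows because $\zeta$ depends only on $V$, $\tau$ and $\chi$.
\qed

\begin{thebibliography}{BMRT}

\bibitem[Ahn]{Ahn} A.~Ahn, \emph{Global universality of Macdonald plane
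partitions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020),
1641--1705.

\bibitem[BP]{BP} E.~Berkson and H.~Porta, \emph{Semigroups of analytic functions
and composition operators}, Michigan Math. J. \textbf{25} (1978), 101--115.

\bibitem[Bi]{Bi} P.~Biane, \emph{On the free convolution with a semi-circular
distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem[BMRT]{BMRT} C.~Boutillier, S.~Mkrtchyan, N.~Reshetikhin and P.~Tingley,
\emph{Random skew plane partitions with a piecewise periodic back wall}, Ann.
Henri Poincar\'e \textbf{13} (2012), 271--296.

\bibitem[GP]{GP} V.~Gorin and L.~Petrov, \emph{Universality of local statistics
for noncolliding random walks}, arXiv:1608.03243.

\bibitem[H]{H} J.~Huang, \emph{Height fluctuations of lozenge tilings of
polygons}, arXiv:2609.04789.

\bibitem[Me]{Me} A.~Metcalfe, \emph{Universality properties of Gelfand--Tsetlin
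patterns}, arXiv:1105.1272.

\bibitem[M1]{M} S.~Mkrtchyan, \emph{Scaling limits of random skew plane
partitions with arbitrarily sloped back walls}, arXiv:1001.4303.

\bibitem[M2]{M2} S.~Mkrtchyan, \emph{Plane partitions with 2-periodic weights},
arXiv:1309.4825.

\bibitem[OR1]{OR1} A.~Okounkov and N.~Reshetikhin, \emph{Correlation function of
Schur process with application to local geometry of a random 3-dimensional Young
diagram}, J. Amer. Math. Soc. \textbf{16} (2003), 581--603.

\bibitem[OR2]{OR2} A.~Okounkov and N.~Reshetikhin, \emph{Random skew plane
partitions and the Pearcey process}, Comm. Math. Phys. \textbf{269} (2007),
571--609.

\bibitem[P]{P} L.~Petrov, \emph{Asymptotics of random lozenge tilings via
Gelfand--Tsetlin schemes}, arXiv:1202.3901.

\end{thebibliography}

\end{document}
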